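# Heat kernel expansion and strong approximation for random walks on percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strong approximation of the random walk on the infinite cluster of supercritical bond percolation in dimension $d\ge2$. For almost every cluster, we couple the walk with a Brownian motion so that the two paths stay within a power of $\log T$ up to time $T$. This is a quenched theorem of Komlós–Major–Tusnády type, and it improves the known bound $T^{1/3+o(1)}$. We also show that the classical rate $\log T$ is false on the cluster: every coupling has error at least of order $(\log T)^{1+1/(2(d-1))}$. The main tool is an expansion of the heat kernel with relative error $t^{-1/2}$, up to logarithms, which we derive from corrector bounds by a deterministic argument.

**Contents.** 1. Introduction. 2. Correctors and a weak two-scale expansion. 3. Error estimates for the heat kernel expansion. 4. A dyadic coupling. 5. Traps.

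## 1 Introduction

### 1.1 Motivation and assumptions

Strong approximation asks how closely a random walk can be made to follow a Brownian path. For sums of i.i.d. vectors with an exponential moment, the error up to time $T$ is $O(\log T)$ [15, 23]. The walk on a supercritical percolation cluster satisfies a quenched invariance principle [6, 18, 19], and Biskup [7] raised the problem of coupling it quantitatively with its Brownian limit. The best result known to us is due to Gu, Su, and Xu [14], who obtained the error $T^{1/3+o(1)}$. We show that the optimal error is polylogarithmic, and that it is not logarithmic.

Let $d\ge2$ and $\lambda\in(0,1]$. The edges of $\mathbb Z^d$ carry i.i.d. conductances with
$$a(e)\in\{0\}\cup[\lambda,1],\qquad \mathfrak p:=\mathbb P(a(e)>0)>\mathfrak p_c(d).\tag{1.1}$$
An edge is *open* if $a(e)>0$, and $\mathscr C$ is the infinite open cluster. Condition (1.1) covers both Bernoulli percolation and uniformly elliptic i.i.d. conductances. "Almost every environment" always refers to the event $\{0\in\mathscr C\}$.

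Put $\pi(x):=\mathbf 1_{\mathscr C}(x)\sum_{y\sim x}a(x,y)$. We treat three walks $X$ on $\mathscr C$, each with a reference measure $m$.

- **(V)** The variable speed walk jumps at rate $a(x,y)$. Here $m:=\mathbf 1_{\mathscr C}$ and $\bar m:=\mathbb P(0\in\mathscr C)$.
- **(C)** The constant speed walk jumps at rate $a(x,y)/\pi(x)$. Here $m:=\pi$ and $\bar m:=\mathbb E\pi(0)$.
- **(D)** The discrete time walk has transition probabilities $a(x,y)/\pi(x)$, and $X_t:=X_{\lfloor t\rfloor}$. Here $m:=2\pi$ on even sites, $m:=0$ on odd sites, and $\bar m:=\mathbb E\pi(0)$.

Let $P_x$ be the quenched law of the walk started at $x$, and let $V:=\{m>0\}$. The heat kernel is
$$p_t(x,y):=P_x(X_t=y)/m(y),\qquad x,y\in V,$$
where $t$ is an even integer in case (D). It is symmetric and satisfies the Chapman–Kolmogorov equation with respect to $m$.

Let $\bar a>0$ be the effective conductance [2, 13] and $v:=2\bar a/\bar m$. Throughout, $W$ is a Brownian motion started at $0$ with covariance $vI$, and $\Gamma_t$ is the density of $W_t$.

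### 1.2 Main results

**Theorem 1.1** (strong approximation). *Assume (1.1), and let $X$ be any of the three walks, started at $0$. There is $\kappa<\infty$, depending only on $d$ and the law of $a$, such that the following hold for almost every environment.*

*(i) Finite horizon. For all large $T$ there is a coupling of $X$ and $W$ with*
$$P\Big(\sup_{t\le T}|X_t-W_t|>(\log T)^\kappa\Big)\le e^{-(\log T)^2}.$$

*(ii) Infinite horizon. There is a single coupling under which, almost surely,*
$$\sup_{t\le T}|X_t-W_t|=O\big((\log T)^\kappa\big)\qquad\text{as }T\to\infty.$$

As soon as closed edges are present, the exponent cannot be $1$.

**Theorem 1.2** (failure of the logarithmic rate). *Assume (1.1) with $\mathfrak p<1$, and set*
$$\gamma:=1+\frac1{2(d-1)}.$$
*There is $c>0$ such that, for almost every environment and each of the three walks,*
$$\lim_{T\to\infty}\ \inf_{\text{couplings}}P\Big(\sup_{t\le T}|X_t-W_t|\ge c(\log T)^\gamma\Big)=1.$$
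*Under any fixed coupling, the event in this display almost surely holds for all large $T$.*

Both theorems rest on the next estimate.

**Theorem 1.3** (heat kernel expansion). *Assume (1.1) and let $\beta\ge1$. There is $C_\beta<\infty$ such that, for almost every environment and all large $T$,*
$$\Big|\frac{\bar m\,p_t(x,y)}{\Gamma_t(y-x)}-1\Big|\le\frac{(\log T)^{C_\beta}}{\sqrt t}$$
*whenever $(\log T)^{3C_\beta}\le t\le T$, $x,y\in V$, $|x|\le T$, and $|x-y|\le(\log T)^\beta\sqrt t$.*

We now relate these statements to earlier work.

**Remark 1.4.** The coupling of [14] combines a local limit theorem with optimal transport. Ours follows the dyadic scheme of Komlós, Major, and Tusnády [15], in the form that couples midpoints of bridges (see e.g. [17]). A relative error $t^{-1/2}$ in a law of width $t^{1/2}$ can be removed by moving mass a bounded distance. By Theorem 1.3, each of the $O(\log T)$ dyadic levels therefore costs only a power of $\log T$. Passing from a bounded vector field to a transport bound, as in Lemma 4.2, is in the spirit of Sodin and Tsirelson [20].

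**Remark 1.5.** Gaussian bounds on the cluster are due to Barlow [3], and the local limit theorem to Barlow and Hambly [4]. Dario and Gu [11] proved the rate $t^{-1/2+\delta}$ for every $\delta>0$. Their error term carries a Gaussian factor with a non-sharp constant, so it gives no relative estimate far in the tails. Theorem 1.3 replaces the loss $t^\delta$ by logarithms and covers the moderate deviation range that the dyadic scheme needs.

**Remark 1.6.** The use of corrector bounds for Theorem 1.3 follows the work of Wang and Xu [22] on elliptic Green functions in bounded domains. They take corrector bounds as an input and argue deterministically. They estimate the expansion error in a weak norm by duality, and then upgrade to a pointwise bound with a lemma of Bella, Giunti, and Otto [5], losing only logarithms. Here the input is supplied by Dario [10] and Gu [13]. The weak norm is total variation, and the semigroup property provides the upgrade.

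**Remark 1.7.** By Strassen's theorem [21], Theorems 1.1 and 1.2 give the rate in the quenched invariance principle up to logarithms. For $\mathfrak p<1$, the Lévy–Prokhorov distance in the uniform norm between the rescaled walk and $W$ lies between $cT^{-1/2}(\log T)^\gamma$ and $CT^{-1/2}(\log T)^\kappa$. We do not determine the optimal power of the logarithm. Our $\kappa$ inherits the non-explicit stochastic integrability exponents of [10, 13].

### 1.3 Organization of the paper

Section 2 turns the known corrector estimates into a weak two-scale expansion (Proposition 2.1). Sections 3 and 4 use the randomness of the environment only through this proposition.

Section 3 proves an additive local limit theorem (Proposition 3.1) and deduces Theorem 1.3 by exponential tilting.

Section 4 couples a single midpoint with a Gaussian vector (Proposition 4.1) and proves Theorem 1.1.

Section 5 shows that the walk is held for long times in small sets (Proposition 5.1), which gives Theorem 1.2.

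### 1.4 Notations

1. *Scales.* It suffices to treat $T$ a large power of $2$, and we do so. We write $\ell:=\log T$, $B_r(x):=\{y\in\mathbb Z^d:|y-x|\le r\}$, $B_r:=B_r(0)$, and $\Lambda:=B_{2T^3}$.

2. *Estimates.* The constants $c,C$, and those in $\lesssim$, depend only on $d$, the law of $a$, and $\beta$ where it occurs. We write $A\preceq B$ if $A\le\ell^CB$. The symbol $\epsilon_T$ stands for any quantity bounded in absolute value by $Ce^{-c\ell^3}$.

3. *Differences.* Let $D_jf:=f(\cdot+e_j)-f$ and $D_j^*f:=f(\cdot-e_j)-f$. Repeated coordinate indices are summed. The product rule is $D_j(fg)=(D_jf)g+f(\cdot+e_j)D_jg$. We set
$$a_j(x):=a(x,x+e_j)\mathbf 1_{\mathscr C}(x),\qquad \mathcal L:=\sum_jD_j^*a_jD_j,$$
and $aDh$ is the vector field with components $a_1D_1h,\dots,a_dD_dh$.

4. *Sums and kernels.* Unmarked sums and the norms $\|\cdot\|_q$ refer to counting measure on $\mathbb Z^d$. The kernel of $e^{-sD_j^*D_j}$ is denoted by $H_s$. With $R=(1+s)^{1/2}$, it satisfies the classical bounds (see e.g. [16])
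$$|D^kH_s(x)|\lesssim R^{-d-k}(1+|x|/R)^{-d-1}\quad(k=0,1,2),\qquad |H_{vt/2}-\Gamma_t|\lesssim t^{-\frac{d+1}2}\quad(t\ge1).\tag{1.2}$$

## 2 Correctors and a weak two-scale expansion

Let $\mathcal H$ be the space of functions on $\mathbb Z^d$ that vanish outside $\mathscr C\cap B_{T^3}$.

**Proposition 2.1** (weak expansion). *For almost every environment and all large $T$, the following hold.*

*(i) There is a linear map $h\mapsto\tilde h$ on $\mathcal H$, with $\tilde h=h$ on $\mathscr C$ and $\operatorname{supp}\tilde h\subset B_{T^3+\ell^2}$, such that*
$$\|\tilde h\|_q\preceq\|h\|_q,\qquad\|D\tilde h\|_q\preceq\|aDh\|_q\qquad(q=1,2).\tag{2.1}$$

*(ii) For each of the three measures $m$, there is a vector field $\tau$ such that*
$$m-\bar m=D_j^*\tau_j\quad\text{and}\quad|\tau|\preceq1\qquad\text{in }\Lambda.\tag{2.2}$$

*(iii) For all $h\in\mathcal H$ and all bounded $u:\mathbb Z^d\to\mathbb R$,*
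$$\Big|\sum u\,\mathcal Lh-\bar a\sum\tilde h\,D_j^*D_ju\Big|\preceq\|aDh\|_1\big(\|D^2u\|_\infty+T^{-1}\|Du\|_\infty\big)+\|\mathcal Lh\|_1\|Du\|_\infty.\tag{2.3}$$

Summation by parts in (2.2) gives
$$\Big|\sum(m-\bar m)F\Big|\preceq\|DF\|_1\qquad\text{if }\operatorname{supp}F\subset B_{T^3}.\tag{2.4}$$
In particular, let $\varphi$ be a Gaussian density with covariance $sI$, where $1\le s\lesssim T$, and with center of norm at most $T^2$. Its part outside $B_{T^3}$ contributes $\epsilon_T$, so (2.4) and a Riemann sum estimate yield
$$\Big|\sum m\varphi-\bar m\Big|\preceq s^{-1/2}.\tag{2.5}$$

We first list the published results that we use.

**Lemma 2.2** (known estimates). *Assume (1.1).*

*(i) [12, Chapters 7, 8, 11], [1, Theorem 1.1]. The probability that $\operatorname{dist}(0,\mathscr C)>r$ is at most $Ce^{-cr}$. So is the probability that the cluster of $0$ is finite with diameter at least $r$. The probability that $x,y\in\mathscr C$ and their graph distance exceeds $C|x-y|$ is at most $Ce^{-c|x-y|}$.*

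*(ii) [10, Theorem 1]. There are correctors $\chi_i:\mathscr C\to\mathbb R$, with stationary increments and $\mathcal L(x_i+\chi_i)=0$, such that for all $q\ge1$,*
$$\big\|(\chi_i(x)-\chi_i(y))\mathbf 1_{\{x,y\in\mathscr C\}}\big\|_{L^q(\mathbb P)}\le Cq^C\log^{1/2}(2+|x-y|).$$

*(iii) [13, Proposition 1.1]. For fixed $i,j$, let $b_{ij}:=a_j(\delta_{ij}+D_j\chi_i)-\bar a\delta_{ij}$ be the centered flux. Let $R\ge1$, and let $K$ be a deterministic kernel with $0\le K(x)\le R^{-d}(1\vee|x|/R)^{-(d+1)/2}$. Then for all $q\ge1$,*
$$\|(K*b_{ij})(x)\|_{L^q(\mathbb P)}\le Cq^CR^{-d/2}.$$

In (ii) and (iii) we have written the stretched exponential bounds of [10, 13] as moment bounds. We normalize $\chi(0)=0$ and set $\chi=0$ off $\mathscr C$.

**Lemma 2.3** (extended correctors). *For almost every environment and all large $T$, there are fields $\sigma_{ijk}=-\sigma_{ikj}$ and $\varrho_{ij}$ such that*
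$$b_{ij}=D_k^*\sigma_{ijk}+\varrho_{ij},\qquad\text{and}\qquad|\chi|+|\sigma|+T|\varrho|\preceq1\quad\text{in }\Lambda.$$

*Proof.* The field $b$ is stationary with finite moments, so it grows at most polynomially. Define
$$\psi_{ij}:=\int_0^{T^2}H_s*b_{ij}\,ds,\qquad\sigma_{ijk}:=D_k\psi_{ij}-D_j\psi_{ik},\qquad\varrho_{ij}:=H_{T^2}*b_{ij}.$$
The corrector equation says that $D_k^*b_{ik}=0$. Hence $D_k^*\psi_{ik}=0$, and
$$D_k^*\sigma_{ijk}=D_k^*D_k\psi_{ij}=b_{ij}-\varrho_{ij}.$$

By (1.2), Lemma 2.2(iii) applies to multiples of $H_s$ and of the positive and negative parts of $DH_s$. Since $d\ge2$,
$$\|\sigma(x)\|_{L^q(\mathbb P)}\lesssim q^C\int_0^{T^2}(1+s)^{-\frac12-\frac d4}ds\lesssim q^C\ell,\qquad\|\varrho(x)\|_{L^q(\mathbb P)}\lesssim q^CT^{-1}.$$
Take $q=\ell^2$ here and in Lemma 2.2(ii). By Markov's inequality, the claimed bound fails at a given site with probability at most $Ce^{-\ell^2}$. A union bound over $\Lambda$ and the Borel–Cantelli lemma finish the proof. ∎

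**Proof of Proposition 2.1.** We treat the three assertions in turn.

**Step 1.** The extension. By Lemma 2.2(i) and the Borel–Cantelli lemma, the following hold in $B_{3T^3}$ for all large $T$:

- every site is within distance $\ell^2$ of $\mathscr C$;
- every site whose cluster has diameter at least $\ell^2$ belongs to $\mathscr C$;
- two sites of $\mathscr C$ at distance at most $3\ell^2$ are joined by an open path of length at most $C\ell^2$.

For the last property, join both sites to a third site of $\mathscr C$ at distance about $10\ell^2$.

For $y\in\Lambda$, let $[y]$ be a site of $\mathscr C$ nearest to $y$. Put $\tilde h(y):=h([y])$ in $\Lambda$ and $\tilde h:=0$ elsewhere. Each site equals $[y]$ for at most $C\ell^{2d}$ sites $y$. Moreover,
$$|D\tilde h(y)|\lesssim\sum_{B_{C\ell^2}(y)}|aDh|.$$
These two facts give (2.1).

**Step 2.** The density corrector. Define $m^\flat(y)$ like $m(y)$, but with the event $\{y\in\mathscr C\}$ replaced by the event that the cluster of $y$ has diameter at least $\ell^2$. Then $m^\flat=m$ in $\Lambda$, and $m^\flat(y)$ depends only on edges within distance $2\ell^2$ of $y$.

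Let $K$ be the gradient of the fundamental solution of $D_j^*D_j$. Thus $D_j^*K_j=\delta_0$ and $|K(x)|\lesssim(1+|x|)^{1-d}$ [16]. Set
$$\tau'(x):=\sum_{y\in\Lambda}K(x-y)\big(m^\flat(y)-\mathbb Em^\flat(y)\big).$$
For $x\in\Lambda$ we have $\sum_{y\in\Lambda}|K(x-y)|^2\lesssim\ell$. The sum defining $\tau'(x)$ splits into $O(\ell^{2d})$ sums of independent bounded terms. By Hoeffding's inequality, $|\tau'(x)|\preceq1$ outside an event of probability $Ce^{-c\ell^2}$. So almost surely this bound holds throughout $\Lambda$ for all large $T$.

The remaining part of $m-\bar m$ is deterministic:
$$\mathbb Em^\flat(x)-\bar m=c_0+c_1(-1)^{x_1+\dots+x_d},\qquad|c_0|\lesssim e^{-c\ell^2},\quad|c_1|\lesssim1.$$
It equals $D_1^*$ applied to $-c_0x_1-\frac12c_1(-1)^{x_1+\dots+x_d}$, which is bounded in $\Lambda$. Adding this function to $\tau'_1$ gives (2.2).

**Step 3.** The expansion. Let $U:=u+\chi_iD_iu$. For each $j$, the product rule gives
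$$a_jD_jU=\bar aD_ju+b_{ij}D_iu+a_j\chi_i(\cdot+e_j)D_jD_iu.$$
Since $D_jh=D_j\tilde h$ wherever $a_j\ne0$, summation by parts yields
$$\sum U\mathcal Lh=\bar a\sum\tilde hD_j^*D_ju+\sum b_{ij}D_j\tilde h\,D_iu+\sum a_jD_jh\,\chi_i(\cdot+e_j)D_jD_iu.$$
By Lemma 2.3, the last sum is $\preceq\|aDh\|_1\|D^2u\|_\infty$ in absolute value, and $|\sum(U-u)\mathcal Lh|\preceq\|\mathcal Lh\|_1\|Du\|_\infty$.

In the middle sum, insert $b_{ij}=D_k^*\sigma_{ijk}+\varrho_{ij}$ and sum by parts. The term $\sigma_{ijk}D_kD_j\tilde h$ vanishes by skew-symmetry. What remains is
$$\sum\sigma_{ijk}(D_j\tilde h)(\cdot+e_k)D_kD_iu+\sum\varrho_{ij}D_j\tilde h\,D_iu.$$
Lemma 2.3 and (2.1) bound this by the right-hand side of (2.3). ∎

## 3 Error estimates for the heat kernel expansion

In this section and the next, we fix an environment and a large $T$ for which Proposition 2.1 holds.

**Proposition 3.1** (additive error). *For $2\le t\le T$ and $x,y\in V\cap B_{T^2}$,*
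$$\big|p_t(x,y)-\bar m^{-1}\Gamma_t(y-x)\big|\preceq t^{-\frac{d+1}2}.\tag{3.1}$$

**Lemma 3.2** (decay estimates). *(i) For all three walks, all $x,y\in\mathscr C$, and $0\le t\le T$,*
$$P_x(X_t=y)\lesssim\exp\big(-|x-y|/\sqrt{1+t}\big),\tag{3.2}$$
$$P_x\Big(\sup_{s\le t}|X_s-x|>\ell^3\sqrt{1+t}\Big)\le\epsilon_T.\tag{3.3}$$

*(ii) In cases (V) and (C), fix $x\in\mathscr C\cap B_{T^2}$. Let $h_r\in\mathcal H$ be the heat kernel from $x$ of the walk killed on leaving $B_{T^3}$. For $0\le r\le T$,*
$$\|h_r-p_r(x,\cdot)\|_1+\|m\partial_rh_r+\mathcal Lh_r\|_1\le\epsilon_T,\tag{3.4}$$
$$\|p_r(x,\cdot)\|_\infty\preceq(1+r)^{-\frac d2},\qquad\|aDh_r\|_1\preceq(1+r)^{-\frac12},\qquad\|\partial_rh_r\|_1+\|\mathcal Lh_r\|_1\preceq(1+r)^{-1}.\tag{3.5}$$

*Proof.* **Step 1.** Tail bounds. Write $X_t=Y_N$, where $Y$ is a reversible nearest-neighbor chain, possibly with holding. Here $N$ is an independent Poisson variable of mean at most $2dt$, or $N=\lfloor t\rfloor$ in case (D). The reversible measure of $Y$ is bounded above and below on $\mathscr C$. For every $\alpha>0$, the Carne–Varopoulos bound [8] gives
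$$P_x(Y_n=y)\lesssim e^{-|x-y|^2/2n}\le e^{-\alpha|x-y|+\alpha^2n/2}.$$
Take $\alpha=(1+t)^{-1/2}$ and average over $N$ to get (3.2).

By the strong Markov property at the exit time of $B_r(x)$,
$$P_x\Big(\sup_{s\le t}|X_s-x|>r\Big)\le2\sup_{z\in\mathscr C,\,s\le t}P_z(|X_s-z|>r/2).$$
Summing (3.2) therefore gives (3.3).

The first term in (3.4) is bounded by a constant times the probability of being killed. The function in the second term is supported on the outer boundary of $B_{T^3}$, where it is controlled by the neighboring values of $h_r$. So (3.4) follows from (3.3).

**Step 2.** The bounds (3.5). Apply the Nash inequality on $\mathbb Z^d$ to $\tilde h$ and use (2.1):
$$\|h\|_2^{2+4/d}\preceq\|aDh\|_2^2\,\|h\|_1^{4/d}\qquad(h\in\mathcal H).$$
Hence $J(r):=\sum mh_r^2$ satisfies $J'\le-\ell^{-C}J^{1+2/d}$ and $J(0)\lesssim1$. It follows that $J(r)\preceq(1+r)^{-d/2}$.

This holds for every starting point of the killed walk. The semigroup property, the Cauchy–Schwarz inequality, and (3.4) then give the first bound in (3.5).

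The generator is bounded, so the spectral theorem gives
$$\|aDh_r\|_2^2\lesssim(1+r)^{-1}J(r/2),\qquad\|\partial_rh_r\|_2^2\lesssim(1+r)^{-2}J(r/2).$$
Apply the Cauchy–Schwarz inequality on the ball of radius $2\ell^3\sqrt{1+r}$ around $x$. The complement of this ball contributes $\epsilon_T$ by (3.3). Together with (3.4), this proves the other bounds. ∎

**Proof of Proposition 3.1.** The first two steps concern (V) and (C), and the third concerns (D).

**Step 1.** A weak estimate. We claim that for $x\in\mathscr C\cap B_{T^2}$ and $1\le t\le T$,
$$\sum_ym(y)\big|p_t(x,y)-\bar m^{-1}H_{vt/2}(y-x)\big|\preceq t^{-1/2}.\tag{3.6}$$

Fix $g$ with $|g|\le1$, and let $u_s:=H_{vs/2}*(mg/\bar m)$. This function solves the homogenized equation, and by (1.2),
$$\bar m\,\partial_su_s=-\bar aD_j^*D_ju_s,\qquad\|D^ku_s\|_\infty\lesssim(1+s)^{-k/2}\quad(k=0,1,2).$$

For $h\in\mathcal H$ and bounded $u$, define
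$$\mathfrak B(h,u):=\sum mhu-\sum\tilde h\,\tau_jD_ju.\tag{3.7}$$
We have $mh=m\tilde h$. So (2.2) and the product rule give a second expression,
$$\mathfrak B(h,u)=\bar m\sum\tilde hu+\sum\tau_j(D_j\tilde h)\,u(\cdot+e_j).\tag{3.8}$$

Put $E(s):=\mathfrak B(h_{t-s},u_s)$. Use (3.8) at $s=0$, noting that $u_0$ is supported in $\mathscr C$. Use (3.7) at $s=t$, where $h_0=\delta_x/m(x)$. With (2.1), (3.4), and (3.5), this gives
$$\Big|E(0)-\sum mp_t(x,\cdot)g\Big|+|E(t)-u_t(x)|\preceq t^{-1/2}.\tag{3.9}$$

To differentiate $E$, use (3.7) when the derivative falls on $h=h_{t-s}$, and (3.8) when it falls on $u=u_s$. By (3.4),
$$E'(s)=\Big[\sum u\mathcal Lh-\bar a\sum\tilde hD_j^*D_ju\Big]-\sum(\partial_s\tilde h)\tau_jD_ju+\sum\tau_j(D_j\tilde h)\,\partial_su(\cdot+e_j)+\epsilon_T.$$
The bracket is controlled by (2.3), and the two other sums by (2.1) and (2.2). Inserting (3.5), we obtain
$$|E'(s)|\preceq(1+t-s)^{-1/2}(1+s)^{-1}+(1+t-s)^{-1}(1+s)^{-1/2}.$$
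The integral of the right-hand side over $[0,t]$ is $\lesssim\ell t^{-1/2}$. Combine this with (3.9) and take the supremum over $g$ to get (3.6).

**Step 2.** The pointwise estimate. Write
$$p_t(x,y)=\sum_zm(z)p_{t/2}(x,z)p_{t/2}(y,z).$$
Replace the two factors by $\bar m^{-1}H_{vt/4}$, one after the other. Each time, (3.6) controls the replaced factor, and the other factor is $\preceq t^{-d/2}$. Thus
$$\Big|p_t(x,y)-\bar m^{-2}\sum mF\Big|\preceq t^{-\frac{d+1}2},\qquad F(z):=H_{vt/4}(z-x)H_{vt/4}(z-y).$$
We have $\sum F=H_{vt/2}(y-x)$ and $\|DF\|_1\lesssim t^{-(d+1)/2}$. The part of $F$ outside $B_{T^3}$ contributes $\epsilon_T$. Now (2.4) and (1.2) give (3.1).

**Step 3.** Discrete time. Let $\mathsf P$ be the transition operator of (D), which is self-adjoint on $L^2(\mathscr C,\pi)$. For even $t$ and even sites $x,y$, the quantity $p_t(x,y)$ is the kernel of $\frac12(\mathsf P^t+\mathsf P^{t+1})$ with respect to $\pi$. The heat kernel $p^{\rm C}_t$ of (C) is the kernel of $e^{-t(1-\mathsf P)}$.

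For $|s|\le1$ we have the elementary inequality
$$\Big|\tfrac12s^t(1+s)-e^{-t(1-s)}\Big|\lesssim t^{-1}e^{-t(1-|s|)/2}.$$
Since $\mathscr C$ is bipartite, the spectral measure of $\mathsf P$ at each site is symmetric under $s\mapsto-s$. The spectral theorem, the Cauchy–Schwarz inequality, and (3.5) therefore give
$$|p_t(x,y)-p_t^{\rm C}(x,y)|\lesssim t^{-1}\big(p^{\rm C}_{t/2}(x,x)\,p^{\rm C}_{t/2}(y,y)\big)^{1/2}\preceq t^{-1-d/2}.$$
Cases (C) and (D) have the same $\bar m$ and $v$, so (3.1) follows. ∎

**Proof of Theorem 1.3.** We use Cramér's exponential tilt. The time interval is first cut into polylogarithmically many pieces, on each of which the tilt is bounded.

**Step 1.** Truncation. Set
$$n:=\lceil\ell^{6\beta+2}\rceil,\qquad R:=\ell^{2\beta+1}\sqrt{t/n},\qquad\xi:=\frac{y-x}{vt}.$$
Then $|\xi|R\lesssim1$. If $C_\beta$ is large, we have $t\ge\ell n$, and we can write $t=t_1+\dots+t_n$ with $t/2n\le t_i\le2t/n$. In case (D) we take all $t_i$ even.

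Let $\hat p$ be the composition, with respect to $m$, of the kernels $p_{t_i}(z,z')\mathbf 1_{\{|z-z'|\le R\}}$. By (3.2),
$$0\le p_t(x,y)-\hat p(x,y)\le e^{-c\ell^{2\beta+1}}.$$
Since $\Gamma_t(y-x)\ge e^{-C\ell^{2\beta}}$, it suffices to prove the theorem for $\hat p$.

**Step 2.** One tilted step. Define
$$k_i(z,z'):=p_{t_i}(z,z')\mathbf 1_{\{|z-z'|\le R\}}\,e^{\xi\cdot(z'-z)-v|\xi|^2t_i/2},\qquad G_s(z,z'):=\bar m^{-1}\Gamma_s(z'-z-vs\xi).$$
The kernel $G_s$ is obtained from $\bar m^{-1}\Gamma_s(z'-z)$ by the same tilt.

Let $z'\in V\cap B_{T^2/2}$. For $|z-z'|\le R$, the exponential factor is bounded and (3.1) applies. The sum of $G_{t_i}(z,z')$ over $|z-z'|>R$ is $\epsilon_T$. Since $t\preceq t_i$ and $R\le\sqrt t$, we get
$$\sup_{z\in V}|k_i-G_{t_i}|(z,z')\preceq t^{-\frac{d+1}2},\qquad\sum_zm(z)|k_i-G_{t_i}|(z,z')\preceq t^{-\frac12}.\tag{3.10}$$

For $t_1\le s\le t$, the function $z\mapsto\bar mG_s(x,z)G_{t_i}(z,z')/G_{s+t_i}(x,z')$ is a Gaussian density. So is $z\mapsto\bar mG_{t_i}(z,z')$. By (2.5),
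$$\Big|\sum_zm(z)G_{t_i}(z,z')-1\Big|\preceq t^{-\frac12},\qquad\Big|\sum_zm(z)G_s(x,z)G_{t_i}(z,z')-G_{s+t_i}(x,z')\Big|\preceq t^{-\frac{d+1}2}.\tag{3.11}$$

**Step 3.** Iteration. Let $f_i(z)$ be the composition of $k_1,\dots,k_i$, evaluated at $(x,z)$. Put
$$M_i:=\sup_{z\in V}|f_i(z)-G_{t_1+\dots+t_i}(x,z)|.$$
Outside $B_{T^2/2}$, the function $f_i$ vanishes and the Gaussian is $\epsilon_T$. Inside this ball we use (3.10), (3.11), and the bound $G_s\preceq t^{-d/2}$ for $s\ge t_1$. This gives
$$M_1\le\ell^Ct^{-\frac{d+1}2},\qquad M_{i+1}\le(1+\ell^Ct^{-1/2})M_i+\ell^Ct^{-\frac{d+1}2}.$$
Here $C$ does not depend on $C_\beta$. For $C_\beta$ large we have $n\ell^Ct^{-1/2}\le1$, and hence $M_n\preceq t^{-(d+1)/2}$.

Finally, $G_t(x,y)=\bar m^{-1}\Gamma_t(0)$ is of order $t^{-d/2}$, and
$$\frac{f_n(y)}{G_t(x,y)}=\frac{\bar m\,\hat p(x,y)}{\Gamma_t(y-x)}.$$
This proves the theorem. ∎

## 4 A dyadic coupling

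We apply Theorem 1.3 with $\beta=7$. Let $t_0$ be the least power of $2$ above $\ell^{3C_7+7}$.

**Proposition 4.1** (coupling of one point). *Let $t_0\le t\le T$ and $x,y\in V\cap B_T$. Consider either of the following pairs of laws.*

*(a) The law $\nu$ of $X_t$ under $P_x$, and the Gaussian law $N(x,vtI)$.*

*(b) The law $\nu$ of $X_t$ under $P_x(\,\cdot\mid X_{2t}=y)$, and the Gaussian law $N(\frac{x+y}2,\frac{vt}2I)$. Here we assume $2t\le T$ and $|x-y|\le2\ell^3\sqrt t$.*

*Then the two laws have a coupling $(Z,Y)$ with $P(|Z-Y|>\ell^C)\le\epsilon_T$.*

For a function $f$ on $\mathbb R^d$ and $z\in\mathbb Z^d$, let $\bar f(z)$ be the average of $f$ over $z+[0,1)^d$.

**Lemma 4.2** (from a gradient bound to a coupling). *Let $\nu$ be a probability measure on $\mathbb Z^d$, and let $\varphi$ be a probability density on $\mathbb R^d$. Suppose that for some $w,\delta>0$ and all Lipschitz $f:\mathbb R^d\to[0,1]$,*
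$$\sum\nu\bar f\le\int(f+w|\nabla f|)\varphi+\delta.\tag{4.1}$$
*Then for each $L>0$ there is a coupling $(Z,Y)$ of $\nu$ and $\varphi$ with $P(|Z-Y|>wL+\sqrt d)\le\delta+e^{-L}$.*

*Proof.* Let $R:=wL+\sqrt d$. For a nonempty set $S\subset\mathbb Z^d$, take
$$f:=\Big(1-\exp\frac{\operatorname{dist}(\cdot,S)-R}{w}\Big)_+.$$
Then $\bar f\ge1-e^{-L}$ on $S$. Also $f+w|\nabla f|\le\mathbf 1_{\{\operatorname{dist}(\cdot,S)\le R\}}$ almost everywhere. Hence
$$\nu(S)\le\int_{\{\operatorname{dist}(\cdot,S)\le R\}}\varphi+\delta+e^{-L}.$$
By Strassen's theorem [21, Theorem 11], these inequalities imply that the coupling exists. ∎

**Proof of Proposition 4.1.** Let $\varphi$ be the density of the Gaussian law, and let $z_0$ be its center.

**Step 1.** Comparison of the densities. We claim that
$$\big|\nu(z)-\bar m^{-1}m(z)\varphi(z)\big|\preceq t^{-1/2}\varphi(z)\qquad\text{if }|z-z_0|\le\tfrac12\ell^7\sqrt t,\tag{4.2}$$
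$$\nu\big(|z-z_0|>\ell^3\sqrt t\big)\le\epsilon_T.\tag{4.3}$$
In case (a), these follow from Theorem 1.3 and (3.2). In case (b),
$$\nu(z)=\frac{m(z)p_t(x,z)p_t(y,z)}{p_{2t}(x,y)},\qquad\varphi(z)=\frac{\Gamma_t(z-x)\Gamma_t(z-y)}{\Gamma_{2t}(y-x)},$$
and three applications of Theorem 1.3 give (4.2).

By (4.2), the region $\ell^3\sqrt t<|z-z_0|\le\frac12\ell^7\sqrt t$ has $\nu$-measure $\epsilon_T$. Theorem 1.3 also gives $p_{2t}(x,y)\ge e^{-C\ell^6}$. So by (3.2), the region beyond has $\nu$-measure at most $e^{C\ell^6-c\ell^7}$. This proves (4.3).

**Step 2.** Verification of (4.1). Let $f:\mathbb R^d\to[0,1]$ be Lipschitz, and put $f_0:=f-\int f\varphi$. The $L^1$ Poincaré inequality for Gaussian measures states that
$$t^{-1/2}\int|f_0|\varphi\lesssim\int|\nabla f|\varphi.\tag{4.4}$$

Choose a cut-off $0\le\eta\le1$ with $|\nabla\eta|\le t^{-1/2}$. We take $\eta=1$ within distance $\ell^3\sqrt t$ of $z_0$, and $\eta=0$ beyond twice that distance. Near the support of $\eta$ we have $|\nabla\log\varphi|\lesssim\ell^3t^{-1/2}\le1$.

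Set $F:=\eta\varphi f_0$. By (4.2), for $z\in\mathbb Z^d$ and $z'\in z+[0,1)^d$,
$$\big|\nu(z)\eta(z)-\bar m^{-1}m(z)(\eta\varphi)(z')\big|\preceq t^{-1/2}\varphi(z').$$
Multiply by $|f_0(z')|$, integrate in $z'$, and sum over $z$. With (4.3), this gives
$$\Big|\sum\nu\bar f_0-\bar m^{-1}\sum m\bar F\Big|\preceq t^{-1/2}\int|f_0|\varphi+\epsilon_T.$$
Next, (2.4) gives
$$\Big|\bar m^{-1}\sum m\bar F-\int F\Big|\preceq\|D\bar F\|_1\lesssim\int|\nabla F|\preceq\int|\nabla f|\varphi+t^{-1/2}\int|f_0|\varphi.$$
Moreover, $\int F=\int(\eta-1)f_0\varphi=\epsilon_T$.

Since $\sum\nu\bar f_0=\sum\nu\bar f-\int f\varphi$, these bounds and (4.4) prove (4.1) with $w=\ell^C$ and $\delta=\epsilon_T$. Lemma 4.2 with $L=\ell^3$ concludes the proof. ∎

**Proof of Theorem 1.1.** For use in part (ii), we allow any starting point $x_0\in V\cap B_{T/2}$ and compare $X-x_0$ with $W$.

**Step 1.** Construction. Sample $X$ on $[0,T]$. By Proposition 4.1(a) and an auxiliary independent uniform variable, construct $Y_*\sim N(0,vTI)$ coupled with $X_T-x_0$.

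For each dyadic interval $I=[s,s+2t]\subset[0,T]$ with $t\ge t_0$, let
$$Z_I:=X_{s+t}-\tfrac12(X_s+X_{s+2t}).$$
Suppose the endpoints $(X_s,X_{s+2t})$ satisfy the hypotheses of Proposition 4.1(b). We then use that coupling, recentered, to construct $Y_I$ from $(X_s,X_{s+t},X_{s+2t})$ and a new uniform variable. For other endpoints, we construct $Y_I\sim N(0,\frac{vt}2I)$ from the uniform variable alone. In both cases, the law of $Y_I$ given the two endpoints is $N(0,\frac{vt}2I)$.

Let $\mathcal F_t$ be generated by the values of $X$ on $t\mathbb Z\cap[0,T]$, together with the uniform variables used for $Y_*$ and for intervals of length at least $2t$. Given $\mathcal F_{2t}$, the Markov property shows that the midpoint values on the intervals of length $2t$ are independent and have the bridge laws. Hence the $Y_I$ with $|I|=2t$ are i.i.d., independent of $\mathcal F_{2t}$, and $\mathcal F_t$-measurable. Therefore $Y_*$ and all the $Y_I$ are independent.

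Set $W_0:=0$, $W_T:=Y_*$, and recursively
$$W_{s+t}:=\tfrac12(W_s+W_{s+2t})+Y_I.$$
Fill the intervals of length $t_0$ with independent Brownian bridges. By Lévy's construction, $W$ is a Brownian motion with covariance $vI$.

**Step 2.** The error. There are at most $T$ intervals. By (3.3), Proposition 4.1, and Gaussian tail bounds, the following hold outside an event of probability $\epsilon_T$:

- all pairs of endpoints satisfy the hypotheses of Proposition 4.1(b);
- $|X_T-x_0-Y_*|\le\ell^C$, and $|Z_I-Y_I|\le\ell^C$ for every $I$;
- $X$ and $W$ oscillate by at most $4\ell^3\sqrt{t_0}$ on each dyadic interval of length $t_0$.

Let $\Delta_t$ be the maximum of $|X-x_0-W|$ over $t\mathbb Z\cap[0,T]$. The error at a midpoint is the average of the errors at the endpoints, plus $Z_I-Y_I$. On the above event, we therefore have $\Delta_T\le\ell^C$ and $\Delta_t\le\Delta_{2t}+\ell^C$. There are $O(\ell)$ levels and $t_0\preceq1$. Thus, for some $\kappa_0$,
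$$P\Big(\sup_{t\le T}|X_t-x_0-W_t|>\ell^{\kappa_0}\Big)\le\epsilon_T.\tag{4.5}$$
This proves (i).

**Step 3.** Infinite horizon. Fix a power of two $T_0$ beyond which (4.5) holds. Couple the processes independently on $[0,T_0]$.

For $T=2^k\ge T_0$, suppose both have been constructed up to time $T$. If $|X_T|\le T/2$, continue them on $[T,2T]$ by the above coupling with $x_0=X_T$. Otherwise continue them independently. Given the past, the new increments of $W$ always have the Wiener law, so $W$ is a Brownian motion. By the Markov property, $X$ has law $P_0$.

By (3.3), (4.5), and the Borel–Cantelli lemma, almost surely the error added on $[2^k,2^{k+1}]$ is at most $k^{\kappa_0}$ for all large $k$. Summing over $k$ proves (ii). Both parts hold with $\kappa=\kappa_0+1$. ∎

## 5 Traps

In this section $\mathfrak p<1$. We note that $2\gamma=1+\frac d{d-1}$.

**Proposition 5.1** (long confinement). *There is $c_1>0$ such that the following holds for almost every environment and all large $T$. With $P_0$-probability at least $1-\epsilon_T$, there is an interval in $[0,T]$ of length*
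$$t_*:=\lfloor c_1\ell^{2\gamma+1}\rfloor$$
*during which $X$ stays in a set of diameter at most $C\ell$.*

The confining sets are cubes attached to the rest of the cluster by a long thin path. Fix a small $c_0>0$, and put
$$k:=\lfloor c_0\ell\rfloor,\qquad n:=\lfloor k^{1/(d-1)}\rfloor,\qquad\theta:=\mathbb P(0\in\mathscr C).$$
For $y\in\mathbb Z^d$, let $Q:=y+ke_1+\{0,\dots,n\}^d$, and let $\partial Q$ be its inner vertex boundary. We call $y$ a *trap* if the following four conditions hold.

1. The edges of the segment from $y$ to $y+ke_1$ are open, and so are all edges with both ends in $\partial Q$.
2. Apart from the edges of this segment, every edge that touches some $y+je_1$ with $0<j<k$, or joins $Q$ to its complement, is closed.
3. At least $\theta|Q|/2$ sites of $Q$ are joined to $\partial Q$ by open paths in $Q$.
4. An open path in the half-space $\{x_1\le y_1\}$ leads from $y$ to distance $\ell^2$.

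**Lemma 5.2** (abundance and depth of traps). *Choose $c_0$ small enough, and then $c_1$ small enough. For almost every environment and all large $T$, the following hold with $t:=2\lfloor\sqrt T\rfloor$.*

*(i) For each $x\in B_T$, the ball $B_{\sqrt t}(x)$ contains at least $c\ell^{-2d}T^{-1/10}t^{d/2}$ traps at mutual distance at least $10\ell^2$.*

*(ii) Within distance $C\ell$ of each of these traps there is $z\in V$ with*
$$P_z\Big(\sup_{s\le t_*}|X_s-z|\le C\ell\Big)\ge cT^{-1/10}.$$

*Proof.* **Step 1.** Counting traps. The four conditions depend on disjoint sets of edges, all within distance $2\ell^2$ of $y$.

The first two conditions prescribe the states of $O(k+n^{d-1})=O(k)$ edges. Each site of $Q$ is joined to $\partial Q$ with probability at least $\theta$, so the third condition has probability at least $\theta/2$. The fourth has probability at least $c$, because half-spaces percolate for $\mathfrak p>\mathfrak p_c$ [12, Chapters 7 and 11]. Hence, for $c_0$ small,
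$$\mathbb P(y\text{ is a trap})\ge ce^{-Ck}\ge T^{-1/10}.$$

Choose at least $c\ell^{-2d}t^{d/2}$ sites of $B_{\sqrt t}(x)$ at mutual distance at least $10\ell^2$. They are traps independently, and the expected number of traps among them is at least $T^{1/4}$. Chernoff's bound, a union bound over $x$, and the Borel–Cantelli lemma give (i).

**Step 2.** Holding the walk. Let $y$ be such a trap. By condition 4 and Step 1 of the proof of Proposition 2.1, $y\in\mathscr C$.

Let $S$ consist of the sites $y+je_1$ with $0<j<k$, together with the sites of $Q$ joined to $\partial Q$. The only open edge leaving $S$ is $\{y,y+e_1\}$. Define $f(y+je_1):=j$ for $0<j<k$, $f:=k$ on $S\cap Q$, and $f:=0$ off $S$. Then
$$\sum f\mathcal Lf\le k,\qquad\sum f^2\gtrsim k^2n^d.$$
So the principal Dirichlet eigenvalue $\mu$ of the walk in $S$ satisfies
$$\mu\lesssim k^{-1}n^{-d}\lesssim k^{-2\gamma}.$$
In case (D), this is the eigenvalue of $1-\mathsf P$.

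Let $z$ be a maximum point of the nonnegative principal eigenfunction. Started at $z$, the walk stays in $S$ up to time $t_*$ with probability at least $e^{-\mu t_*}$, or $(1-\mu)^{t_*}$ in case (D). Both are at least $T^{-1/10}$ for $c_1$ small.

In case (D), if $z$ is odd, replace it by a neighbor in $S$. This costs a factor of at most $2d/\lambda$. Since $S$ has diameter at most $C\ell$, (ii) follows. ∎

**Proof of Proposition 5.1.** Let $x\in V\cap B_T$, and let $t$ be as in Lemma 5.2. By Theorem 1.3, $P_x(X_t=z)\gtrsim t^{-d/2}$ for each of the sites $z$ given by that lemma. So, starting from $x$, a confinement of length $t_*$ occurs before time $2t$ with probability at least
$$c\ell^{-2d}T^{-1/5}\ge T^{-1/4}.$$
By (3.3), the walk started at $0$ stays in $B_T$ up to time $T$, except with probability $\epsilon_T$. Apply the Markov property at the multiples of $2t$. The probability of no confinement before time $T$ is then at most
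$$(1-T^{-1/4})^{\lfloor T/2t\rfloor}+\epsilon_T,$$
which is again $\epsilon_T$. ∎

**Proof of Theorem 1.2.** We use the lower bound on Brownian oscillations of Csörgő and Révész [9], whose short proof we recall.

Let $r:=c_2(t_*/\ell)^{1/2}$. An interval of length $t_*/2$ contains at least $\ell/(4c_2^2)$ disjoint intervals of length $r^2$. Independently on each of these, the increment of $W$ has norm larger than $r$ with a fixed positive probability. So for $c_2$ small, the probability that $W$ oscillates by at most $r$ on a given interval of length $t_*/2$ is at most $T^{-2}$.

Take a union bound over the intervals $[jt_*/2,(j+1)t_*/2]$. With probability at least $1-T^{-1}$, the path $W$ oscillates by more than $r\ge c\ell^\gamma$ on every subinterval of $[0,T]$ of length $t_*$.

This event depends only on $W$, and the event of Proposition 5.1 depends only on $X$. Under any coupling, both occur with probability at least $1-2T^{-1}$. On their intersection, comparing the oscillations on the confinement interval gives
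$$2\sup_{t\le T}|X_t-W_t|\ge c\ell^\gamma-C\ell.$$
Since $\gamma>1$, this proves the first assertion. The exceptional probabilities are summable over powers of $2$, so the Borel–Cantelli lemma gives the second. ∎
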